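\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\GB}{{\sf GB}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Indescribability and the limits of iterated Mahlo operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over any extension of \ZFC, the $\Sigma^1_{N+2}$-consequences of $\Pi^1_{N+1}$-indescribability are axiomatized by iterating a Mahlo operation along the relations that are well-founded in a Mostowski collapse. This corrects a theorem of Arai on weakly compact cardinals and removes $V=L$ from it. We show that iterations along provably well-founded relations never suffice, and we determine exactly which $\Pi^1_{N+1}$-sentences they yield.
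\end{abstract}

\section{Introduction}\label{sect:intro}

Write $\kappa\in M(S)$ when $S\cap\kappa$ is stationary in $\kappa$. This is a $\Pi^1_1$-property, so a weakly compact cardinal survives long iterations of the Mahlo operation $M$. It is greatly Mahlo \cite{BTW}, and in $L$ even the stronger reflection cardinals of \cite{MS} begin below it. One may ask whether suitable iterations, taken together, yield all the simple consequences of weak compactness.

T. Arai \cite[Theorem 1.3]{A1} stated a positive answer over ${\sf ZF}+(V=L)$. He gave $\Sigma_{n+1}$-formulae $\theta_n$ and asserted three things. A weakly compact $\mathcal K$ satisfies every $\theta_n$. If $\theta_{n+1}(\mathcal K)$, then $\theta_n$ holds stationarily often below $\mathcal K$. Every $\Sigma^1_2$-sentence over $V_{\mathcal K}$ which ${\sf ZF}$ derives from weak compactness follows from some $\theta_n(\mathcal K)$. Extensions to higher indescribability, again under $V=L$, are in \cite[Theorem 2.5]{A2} and \cite{A3}. We refer throughout to the arXiv versions of these papers.

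Arai's formula $\theta_n(\mathcal K)$ is $\mathcal K\in Mh_n^{\omega_n(I+1)}[\emptyset]$, where $\mathcal K<I$. By \cite[Definition 2.3]{A1}, for $\pi\leq\mathcal K$ and finite $\Theta\subset\mathcal K+1$, membership $\pi\in Mh_n^\alpha[\Theta]$ requires
\begin{equation}\label{eq:arai}
\forall\xi\in\mathcal H_{\xi,n}[\Theta\cup\{\pi\}](\pi)\cap\alpha\;\bigl[\pi\in M(Mh_n^\xi[\Theta\cup\{\pi\}])\bigr].
\end{equation}
Here $\mathcal H_{\xi,n}[\Theta\cup\{\pi\}](\pi)$ is a Skolem hull which includes $\Theta\cup\{\pi\}$. This makes the formulae refutable.

\begin{proposition}\label{prp:empty}
If $\pi<\alpha$, then $\pi\notin Mh_n^\alpha[\Theta]$. In particular $\mathcal K\notin Mh_n^{\omega_n(I+1)}[\emptyset]$.
\end{proposition}
\bprf
Let $\pi$ be the least ordinal which lies in $Mh_n^\alpha[\Theta]$ for some $\alpha>\pi$ and some $\Theta$. Put $\xi=\pi$ in (\ref{eq:arai}). We obtain a $\rho<\pi$ in $Mh_n^\pi[\Theta\cup\{\pi\}]$, against the minimality of $\pi$.
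\eprf

The faulty step is in the proof of \cite[Lemma 2.6.3]{A1}. It chooses an injection $f$ with $f(\pi)<\pi$ for all weakly inaccessible $\pi<\mathcal K$, which Fodor's lemma forbids. The classes $Mh_{k,n}(\vec\alpha)[\Theta]$ of \cite{A3} admit the same descent, with $\vec\nu=(\pi,\ldots,\pi)$ in their definition.

We prove a correct and stronger form of the conservation theorem. We then show that well-founded iterations of the intended kind cannot give it, and we find what they give instead.

Throughout, $N\geq0$ is a fixed integer and $T\supset\ZFC$ is any theory in the language $\{\in\}$. The letters $\kappa,\pi,\rho$ range over strongly inaccessible cardinals. We write $\pi\models\varphi$, or say that $\varphi$ is true at $\pi$, when the second-order sentence $\varphi$ holds in $(V_\pi,V_{\pi+1},\in)$. Suppose $\varphi$ has parameters over $V_\pi$ and $\rho<\pi$. Then $\rho\models\varphi$ means that the set parameters lie in $V_\rho$, and that $\varphi$ is true at $\rho$ with each class parameter $A$ replaced by $A|\rho:=A\cap V_\rho$. Let
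\[
\pi\in M_k(S):\Leftrightarrow
\begin{array}[t]{l}
\mbox{every $\Pi^1_k$-sentence with parameters which is true at $\pi$}\\
\mbox{is true at some $\rho\in S\cap\pi$.}
\end{array}
\]
On inaccessibles $M_0$ is the usual Mahlo operation. $\Ind(\kappa)$ says that $\kappa$ is $\Pi^1_{N+1}$-indescribable, i.e., $\kappa\in M_{N+1}(Ord)$. For $N=0$ this is weak compactness.

By a \emph{relation} we mean a $\Sigma^1_{N+1}$-formula $X\prec Y$, possibly with class parameters. It is \emph{well-founded at} $\pi$ if there are no $Y_i\subset V_\pi$ $(i<\omega)$ with $\pi\models Y_{i+1}\prec Y_i$ for all $i$. For $Y\subset V_\pi$ define, by recursion on $\pi$,
\begin{equation}\label{eq:Mh}
\pi\in Mh(\prec,Y):\Leftrightarrow\forall X\subset V_\pi\bigl[\pi\models X\prec Y\ \to\ \pi\in M_N(\{\rho:\rho\in Mh(\prec,X|\rho)\})\bigr].
\end{equation}
At $\rho$ the parameters of $\prec$ are also restricted to $V_\rho$. Let $\pi\in Mh(\prec)$ mean that $\pi\in Mh(\prec,Y)$ for all $Y\subset V_\pi$.

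For a transitive set $P\ni V_\kappa$ put $P_\kappa=(V_\kappa,P\cap V_{\kappa+1},\in)$. Given finite sets $T_n\subset T$, we redefine $\theta_n(\kappa)$ to say:
\begin{quote}
there is a transitive model $P$ of $T_n$, with $V_\kappa\in P$ and $|P|=\kappa$, such that $\kappa\in Mh(\prec)$ for every relation $\prec$ with parameters in $P$ which is well-founded in the sense of $P_\kappa$.
\end{quote}

\begin{theorem}\label{th:main}
Each $\theta_n(\kappa)$ is expressed by a $\Sigma^1_{N+2}$-sentence over $V_\kappa$. There are finite sets $T_0\subset T_1\subset\cdots$ with union $T$ for which the following hold.
\begin{enumerate}
\item\label{th:main1} For each $n<\omega$,
\[
T\vdash\forall\kappa[\Ind(\kappa)\to\theta_n(\kappa)]
\]
and
\[
\ZFC\vdash\forall\kappa[\theta_{n+1}(\kappa)\to\kappa\in M_N(\{\pi<\kappa:\theta_n(\pi)\})].
\]
\item\label{th:main2} If $\varphi$ is a $\Sigma^1_{N+2}$-sentence and $T\vdash\forall\kappa[\Ind(\kappa)\to\kappa\models\varphi]$, then for some $n<\omega$
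\[
\ZFC\vdash\forall\kappa[\theta_n(\kappa)\to\kappa\models\varphi].
\]
\item\label{th:main3} Suppose $T+\exists\kappa\,\Ind(\kappa)$ is consistent. Then $T+\Ind(\kappa)$ is not $\Pi^1_{N+2}$-conservative over $T+\{\theta_n(\kappa):n<\omega\}$. Nor is it $\Sigma^1_{N+1}$-conservative over $T$ together with any set of its $\Pi^1_{N+1}$-consequences about $V_\kappa$.
\end{enumerate}
\end{theorem}

Hence $T+\Ind(\kappa)$ is $\Sigma^1_{N+2}$-conservative over $T+\{\theta_n(\kappa):n<\omega\}$, and this class is optimal. The case $N=0$, $T={\sf ZF}+(V=L)$ gives the three assertions of \cite{A1}, with formulae whose complexity does not grow with $n$. The case $T=\ZFC$ dispenses with constructibility.

The proof of Theorem \ref{th:main} is short and uses no cut-elimination. The strength of $\theta_n$ does not come from the length of the iterations. It comes from relations which are well-founded at $\kappa$ but may be ill-founded at many smaller cardinals. One would much prefer iterations along honest well-orderings, such as the $\omega_n(I+1)$ of \cite{A1}. The next theorem shows that this is impossible.

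Say that a property holds for \emph{almost all} $\rho<\pi$ if there is a $\Pi^1_N$-sentence with parameters, true at $\pi$, such that every $\rho<\pi$ satisfying it has the property. For $N=0$ this means all inaccessibles in some club. Fix any $\Sigma^1_{N+2}$-sentence $\chi$ with $T\vdash\forall\kappa[\Ind(\kappa)\to\kappa\models\chi]$. For example, $\chi$ may be trivially true, or may express $\theta_m$. A relation with parameters over $V_\kappa$ is \emph{locally well-founded below} $\kappa$ if, for almost all $\rho<\kappa$, it is well-founded at $\rho$ provided $\rho\models\chi$. Let
\[
\Phi(\kappa):\Leftrightarrow\kappa\in Mh(\prec)\mbox{ for every $\prec$ which is locally well-founded below }\kappa.
\]
This covers every well-ordering of a subset of $V_\kappa$, read as a relation between singletons, however it has been obtained from Skolem hulls of the universe. It also covers every relation which $T$ proves to be well-founded wherever $\chi$ holds.

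\begin{theorem}\label{th:limit}
$\Phi(\kappa)$ is expressed by one $\Pi^1_{N+1}$-sentence over $V_\kappa$.
\begin{enumerate}
\item\label{th:limit1} $T\vdash\forall\kappa[\Ind(\kappa)\to\Phi(\kappa)\land\exists\rho<\kappa\,\Phi(\rho)]$.
\item\label{th:limit2} If $T+\exists\kappa\,\Ind(\kappa)$ is consistent, then $T\not\vdash\forall\kappa[\Phi(\kappa)\to\exists\rho<\kappa\,\Phi(\rho)]$.
\item\label{th:limit3} If $T$ is \ZFC\ or ${\sf ZF}+(V=L)$, then $T+\exists\kappa\,\Ind(\kappa)$ proves the consistency of $T+\exists\kappa\,\Phi(\kappa)$.
\end{enumerate}
\end{theorem}

So all locally well-founded iterations together miss a first-order consequence of indescribability. Over \ZFC\ or ${\sf ZF}+(V=L)$ they even miss a $\Pi^0_1$-consequence, by the second incompleteness theorem.

What such iterations do capture is the following class theory. Let ${\sf B}$ consist of all $\Pi^1_{N+2}$-sentences $\sigma$ such that $T\vdash\forall\pi(\pi\models\sigma)$. Let ${\sf U}(\prec)$ be ${\sf B}$ with $\Pi^1_{N+1}$-reflection and induction along $\prec$ for all second-order formulae, cf.\ Definition \ref{df:U}. Let $\prec_n$ be the $n$-fold exponential $\omega_n(\prec+1)$, cf.\ Definition \ref{df:exp}.

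\begin{theorem}\label{th:exact}
Let $\prec$ be a relation without parameters which $T$ proves to be well-founded at every $\pi$. Assume that ${\sf U}(\prec)$ proves induction on $\omega$ for all formulae.
\begin{enumerate}
\item\label{th:exact1} For every $\Pi^1_{N+1}$-sentence $\varphi$,
\[
{\sf U}(\prec)\vdash\varphi\ \Leftrightarrow\ T\vdash\forall\kappa[\kappa\in Mh(\prec_n)\to\kappa\models\varphi]\mbox{ for some }n<\omega.
\]
\item\label{th:exact2} Suppose $T+\exists\kappa\,\Ind(\kappa)$ is consistent. Then `$\Rightarrow$' fails for some $\Sigma^1_{N+1}$-sentence. It fails for a first-order sentence if ${\sf B}$ is enlarged by a suitable $\Sigma^1_{N+2}$-sentence which $T$ proves true at every $\pi$.
\end{enumerate}
\end{theorem}

The assumption on $\omega$ can always be met by placing a copy of $\omega$ below $\prec$. For $N=0$, Theorem \ref{th:exact} says that weak compactness with full $\in$-induction corresponds exactly to the Mahlo degrees $\omega_n(\kappa+1)$. With full induction along class well-orderings it corresponds exactly to the degrees $\omega_n(\kappa^++1)$, cf.\ subsection \ref{subsec:greatly}.

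We now describe the earlier work on which this rests. Definition (\ref{eq:Mh}) transcribes Arai's iteration $RM_N(a;\prec)$ of recursively Mahlo operations, and the idea of combining it with Mostowski collapses is his. Theorem \ref{th:exact} is the analogue for cardinals of his theorem \cite[Theorem 2.2]{A2} that ${\sf KP}\Pi_{N+1}$ is $\Pi_{N+1}$-conservative over iterated $\Pi_N$-reflection. That theorem is not affected by Proposition \ref{prp:empty}. Our cut-elimination follows the outline of its proof, which in turn comes from M. Rathjen \cite{R}. The new ingredient is that our derivations are \emph{hereditary}: a sequent derivable at $\pi$ must be derivable at almost all $\rho<\pi$. This replaces operator control, and it is what allows us to handle quantifiers over all subsets of $V_\pi$.

For class theory without the induction schema, A. Enayat \cite{E1,E2} showed that the first-order consequences of `$Ord$ is weakly compact' are given by $\Sigma_n$-correct $n$-Mahlo cardinals. In arithmetic the corresponding phenomenon is L. Beklemishev's reduction property \cite{Bek}. Our optimality arguments are in the manner of G. Kreisel and A. L\'evy \cite{KL}.

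The paper is arranged as follows. Section \ref{sect:Mh} develops the classes $Mh(\prec)$, and section \ref{sect:theory} the theory ${\sf U}(\prec)$. In section \ref{sect:der} cuts and reflection inferences are removed from hereditary derivations. The three theorems are proved in section \ref{sect:proofs}.

\section{Mahlo classes for indescribable cardinals}\label{sect:Mh}

We argue in \ZFC. The second-order language has set variables $x,y,\ldots$, class variables $X,Y,\ldots$, and atomic formulae $x\in y$, $x=y$, $x\in X$. The formulae without class quantifiers form $\Pi^1_0=\Sigma^1_0$. A $\Pi^1_{k+1}$-formula is a $\Sigma^1_k$-formula preceded by a possibly empty string of universal quantifiers of either sort. $\Sigma^1_{k+1}$ is defined dually. Each class is closed under subformulae and, up to logical equivalence, under $\land$ and $\lor$. We put formulae into prenex form without comment. For a formula $\varphi$, let $\varphi^*$ be the $\Pi^1_0$-formula $\exists\rho(\rho\models\varphi)$.

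The following facts are standard, cf.\ \cite{L} and \cite[\S6]{K}.

\begin{proposition}\label{prp:std}
\begin{enumerate}
\item\label{prp:std1} Over $V_\pi$, uniformly in $\pi$, the classes $\Pi^1_k$ and $\Sigma^1_k$ are closed under set quantifiers.
\item\label{prp:std2} For $k\geq1$ there is a universal $\Pi^1_k$-formula $u(E,\vec X)$. That is, for each $\Pi^1_k$-formula $\varphi(\vec X)$ with class parameters over $V_\pi$, some $E\subset V_\pi$ satisfies $\rho\models\forall\vec X(\varphi(\vec X)\leftrightarrow u(E,\vec X))$ for all $\rho\leq\pi$. If $\varphi$ has no parameters, one may take $E=\{\ulcorner\varphi\urcorner\}$. The same holds for $\Sigma^1_k$.
\item\label{prp:std3} For $k\geq0$ there is a $\Pi^1_k$-formula $u_k(A)$ with the following property. If a $\Pi^1_k$-sentence $\varphi$ with parameters is true at $\pi$, then there is an $A\subset V_\pi$ such that $\pi\models u_k(A)$, and $\rho\models u_k(A)$ implies $\rho\models\varphi$ for all $\rho<\pi$.
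\end{enumerate}
\end{proposition}

Here $u_0(A)$ says that $A$ is closed and unbounded in $Ord$, and $u_k$ is universal for $k\geq1$. Thus $\Ind(\kappa)$ is expressed over $V_\kappa$ by the $\Pi^1_{N+2}$-sentence
\[
ind:\equiv\forall A(u_{N+1}(A)\to u_{N+1}(A)^*).
\]
If each of finitely many properties holds for almost all $\rho<\pi$, then so does their conjunction. Also $\pi\in M_N(S)$ iff $S$ meets every set which contains almost all $\rho<\pi$.

\begin{proposition}\label{prp:ae}
\begin{enumerate}
\item\label{prp:ae1} A $\Sigma^1_{N+1}$-sentence with parameters which is true at $\pi$ is true at almost all $\rho<\pi$.
\item\label{prp:ae2} If $\Ind(\kappa)$ and $\kappa\models\varphi$ for a $\Sigma^1_{N+2}$-sentence $\varphi$ with parameters, then $\kappa\in M_N(\{\rho:\rho\models\varphi\})$.
\end{enumerate}
\end{proposition}
\bprf
Take witnesses for the leading existential quantifiers as further parameters. For the second part, reflect the conjunction of the resulting $\Pi^1_{N+1}$-sentence with a given $\Pi^1_N$-sentence.
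\eprf

The recursion (\ref{eq:Mh}) up to $\rho$ involves only $V_{\rho+\omega}$. Hence `$\rho\in Mh(\prec,X|\rho)$' is given by a $\Pi^1_0$-formula which has the intended meaning at every $\pi>\rho$. Let $mh_\prec(Y)$ be the $\Pi^1_{N+1}$-formula
\[
\forall X\forall A\bigl[X\prec Y\land u_N(A)\to\exists\rho\bigl(\rho\models u_N(A)\ \land\ \rho\in Mh(\prec,X|\rho)\bigr)\bigr].
\]

\begin{lemma}\label{lem:Mh}
\begin{enumerate}
\item\label{lem:Mh1} $\pi\in Mh(\prec,Y)$ iff $\pi\models mh_\prec(Y)$.
\item\label{lem:Mh2} If $\pi\in Mh(\prec,Y)$ and $\pi\models X\prec Y$, then $\pi\in Mh(\prec,X)$.
\item\label{lem:Mh3} If $\pi\in Mh(\prec,Y)$, then no infinite descending sequence at $\pi$ begins with $Y$.
\item\label{lem:Mh4} If $\Ind(\kappa)$ and $\prec$ is well-founded at $\kappa$, then $\kappa\in Mh(\prec)$.
\end{enumerate}
\end{lemma}
\bprf
\ref{lem:Mh}.\ref{lem:Mh1}. This follows from Proposition \ref{prp:std}.\ref{prp:std3}.

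\ref{lem:Mh}.\ref{lem:Mh2}. Otherwise the $\Sigma^1_{N+1}$-sentence $\lnot mh_\prec(X)$ is true at $\pi$, and so at almost all $\rho<\pi$. This contradicts (\ref{eq:Mh}).

\ref{lem:Mh}.\ref{lem:Mh3}. Take a counterexample $Y=Y_0\succ Y_1\succ\cdots$ with $\pi$ least. The statement $\forall i(Y_{i+1}\prec Y_i)$ is $\Sigma^1_{N+1}$ in a code of the sequence, so it is true at almost all $\rho<\pi$. By (\ref{eq:Mh}) one such $\rho$ lies in $Mh(\prec,Y_1|\rho)$. This is a smaller counterexample.

\ref{lem:Mh}.\ref{lem:Mh4}. We show $\kappa\in Mh(\prec,Y)$ by induction along $\prec$ at $\kappa$. If $X\prec Y$, then $\kappa\models mh_\prec(X)$ by the induction hypothesis. Proposition \ref{prp:ae}.\ref{prp:ae2} yields $\kappa\in M_N(\{\rho:\rho\in Mh(\prec,X|\rho)\})$.
\eprf

We code finite sequences of classes by tagged disjoint unions, with the length recorded. The coding then commutes with $X\mapsto X|\rho$. G\"odel--Bernays class theory \GB\ proves each relation equivalent to one of the form $\exists W\psi(W,X,Y)$ with $\psi\in\Pi^1_N$. We use this form when convenient.

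\begin{definition}\label{df:exp}\rm
$\prec_0$ is obtained from $\prec$ by adding a new point $\bot$ below everything else and a new point $\top$ above everything else. We suppress the tags needed for this. $\prec_{n+1}$ relates finite sequences of classes:
\[
\la b_0,\ldots,b_{l-1}\ra\prec_{n+1}\la a_0,\ldots,a_{m-1}\ra
\]
iff there is an $i<m$ with $i\leq l$ such that $b_j=a_j$ for $j<i$, and $b_j\prec_n a_i$ for $i\leq j<l$. Classes which are not codes are related to nothing.
\end{definition}

To make $\prec_{n+1}$ a $\Sigma^1_{N+1}$-formula, we ask for one class which collects the witnesses to $b_j\prec_na_i$. At any $\pi$ this makes no difference. In \GB\ it defines a subrelation, which is harmless for induction. Writing $\alpha\cat\beta$ for concatenation, we have at every $\pi$
\begin{gather}
\beta'\prec_{n+1}\beta\ \Rightarrow\ \alpha\cat\beta'\prec_{n+1}\alpha\cat\beta\ \ \&\ \ \alpha\prec_{n+1}\alpha\cat\beta,\label{eq:sum}\\
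b_0,\ldots,b_{l-1}\prec_na\ \Rightarrow\ \la b_0,\ldots,b_{l-1}\ra\prec_{n+1}\la a\ra.\label{eq:exp}
\end{gather}

\subsection{Greatly Mahlo cardinals and beyond}\label{subsec:greatly}

The following examples are not needed in the proofs. If $\prec$ is transitive and well-founded, the rank of $\la a_0,\ldots,a_{m-1}\ra$ in $\prec_{n+1}$ is $\omega^{|a_0|}+\cdots+\omega^{|a_{m-1}|}$, where $|a|$ is the rank of $a$ in $\prec_n$.

First let $X\prec Y$ say that $X=\{\alpha\}$ and $Y=\{\beta\}$ for ordinals $\alpha<\beta$. Induction along $\prec$ amounts to $\in$-induction. At $\kappa$ the relation $\prec_n$ has height $\omega_n(\kappa+1)$, where $\omega_0(\alpha)=\alpha$ and $\omega_{n+1}(\alpha)=\omega^{\omega_n(\alpha)}$.

Next let $X\prec Y$ say that $X$ and $Y$ are well-orderings and $X$ is isomorphic to a proper initial segment of $Y$. This is $\Sigma^1_1$, since an infinite descending sequence would be a set. Induction along $\prec$ amounts to induction along every class well-ordering. The order type of $X|\rho$, as a function of $\rho$, is the canonical function for the order type of $X$. So for $N=0$, $\kappa\in Mh(\prec)$ says that $\kappa$ is greatly Mahlo. The relation $\prec_n$ continues the hierarchy to height $\omega_n(\kappa^++1)$.

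\section{A class theory for indescribable cardinals}\label{sect:theory}

\begin{definition}\label{df:U}\rm
Let $\prec$ be a relation without parameters. The axioms of ${\sf U}(\prec)$, in two-sorted predicate logic, are:
\begin{enumerate}
\item the set ${\sf B}$ of $\Pi^1_{N+2}$-sentences $\sigma$ such that $T\vdash\forall\pi(\pi\models\sigma)$;
\item the universal closures of $\varphi\to\varphi^*$ for $\varphi\in\Pi^1_{N+1}$;
\item the schema $\mathrm{TI}(\prec)$, i.e., the universal closures of
\[
\forall Y(\forall X(X\prec Y\to\varphi(X))\to\varphi(Y))\to\forall Y\varphi(Y)
\]
for all formulae $\varphi$.
\end{enumerate}
\end{definition}

${\sf B}$ includes the equality axioms, \GB\ with global choice, and \ZFC\ for sets. For each finite part of $T$, it also says that any class lies, together with $V$, in a class-coded transitive model of that part. So Mostowski collapses of Skolem hulls are available in ${\sf B}$.

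The next lemma is G. Gentzen's argument \cite{G}.

\begin{lemma}\label{lem:gentzen}
For each $n$, the schema $\mathrm{TI}(\prec_n)$ follows in \GB\ from $\mathrm{TI}(\prec)$ and induction on $\omega$ for all formulae. Consequently, if $\prec$ is well-founded at $\pi$, then so is $\prec_n$.
\end{lemma}
\bprf
The case $n=0$ is clear. Assume $\mathrm{TI}(\prec_n)$, and let $\varphi$ be progressive for $\prec_{n+1}$. Put
\[
\varphi'(\alpha):\equiv\forall\beta\prec_{n+1}\alpha\,\varphi(\beta),\qquad
J(a):\equiv\forall\alpha\,(\varphi'(\alpha)\to\varphi'(\alpha\cat\la a\ra)).
\]
We claim that $J$ is progressive for $\prec_n$. Suppose $J(b)$ for all $b\prec_na$, and let $\varphi'(\alpha)$ and $\beta\prec_{n+1}\alpha\cat\la a\ra$. If $\beta\prec_{n+1}\alpha$, then $\varphi(\beta)$. Otherwise $\beta=\alpha\cat\la b_0,\ldots,b_{l-1}\ra$ with all $b_j\prec_na$. Induction on $\omega$ gives $\varphi'(\beta)$, and so $\varphi(\beta)$. This proves the claim.

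Therefore $J(a)$ holds for all $a$. Since $\varphi'(\la\ra)$ holds vacuously, induction on the length gives $\varphi'(\alpha)$ for all sequences $\alpha$. Hence $\forall\alpha\,\varphi(\alpha)$. For the last assertion, apply this in $(V_\pi,V_{\pi+1},\in)$.
\eprf

\begin{lemma}\label{lem:lower}
Under the assumptions of Theorem \ref{th:exact}, ${\sf U}(\prec)\vdash\forall Y\,mh_{\prec_n}(Y)$ for each $n$.
\end{lemma}
\bprf
By Lemma \ref{lem:gentzen} it suffices to show that $mh_{\prec_n}$ is progressive. Let $X\prec_nY$ and $u_N(A)$, and assume $mh_{\prec_n}(X)$. Reflection gives a $\rho$ with $\rho\models u_N(A)\land mh_{\prec_n}(X)$. Lemma \ref{lem:Mh}.\ref{lem:Mh1} is a theorem of \ZFC, so it is available in ${\sf B}$. It gives $\rho\in Mh(\prec_n,X|\rho)$.
\eprf

\section{Hereditary derivations for indescribable cardinals}\label{sect:der}

Fix a relation $X\prec Y\equiv\exists W\psi(W,X,Y)$ as in Theorem \ref{th:exact}. In this section we argue in $T$. By Lemma \ref{lem:gentzen}, each $\prec_n$ is well-founded at every $\pi$.

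\subsection{Sentences over $V_\pi$}

Sentences over $V_\pi$ have set constants from $V_\pi$ and class constants from $V_{\pi+1}$. They are built from literals by $\lor,\land,\exists,\forall$, and negation is defined by de Morgan's laws. The rank $\rk(C)$ is the number of occurrences of $\lor,\land,\exists,\forall$ in $C$.

Each sentence $C$ is regarded as a disjunction $C\simeq\bigvee(C_\iota)_{\iota\in J}$ or as a conjunction $C\simeq\bigwedge(C_\iota)_{\iota\in J}$. A false literal is an empty disjunction, and a true literal is an empty conjunction. For a binary connective $J=2$. For a quantifier the $C_\iota$ are the instances, with $J=V_\pi$ or $J=V_{\pi+1}$ according to the sort. Thus $\rk(C_\iota)<\rk(C)$. If $C$ is in $\Pi^1_k$ or in $\Sigma^1_k$, then so is each $C_\iota$.

A \emph{sequent} $\Gamma$ is a finite set of sentences. $\Gamma|\rho$ results from restricting all class constants to $V_\rho$. It is defined when the set constants lie in $V_\rho$, which is the case for almost all $\rho<\pi$. For $n\geq1$, a \emph{height of level $n$} is a finite sequence $\alpha$ of subsets of $V_\pi$. We write $\beta<\alpha$ for $\pi\models\beta\prec_n\alpha$.

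\subsection{Hereditary derivations}

\begin{definition}\label{df:der}\rm
Let $n\geq1$ and $r<\omega$. We define $(\pi,n)\vdash^\alpha_r\Gamma$ by recursion on $\pi$, with a side recursion on the height $\alpha$ of level $n$. It holds iff
\begin{equation}\tag{H}
(\rho,n)\vdash^{\alpha|\rho}_r\Gamma|\rho\quad\mbox{for almost all }\rho<\pi,
\end{equation}
and $\Gamma$ is the conclusion of one of the following inferences. Here a \emph{premise} is a sequent $\Delta$ such that $(\pi,n)\vdash^\beta_r\Delta$ for some $\beta<\alpha$.
\begin{description}
\item[$(\bigwedge)$] $\Gamma$ contains a main formula $C\simeq\bigwedge(C_\iota)_{\iota\in J}$, and $\Gamma,C_\iota$ is a premise for every $\iota\in J$.
\item[$(\bigvee)$] $\Gamma$ contains a main formula $C\simeq\bigvee(C_\iota)_{\iota\in J}$, and $\Gamma,C_\iota$ is a premise for some $\iota\in J$.
\item[$(cut)$] $\Gamma,C$ and $\Gamma,\lnot C$ are premises for some $C$ with $\rk(C)<r$.
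\item[$(Ref)$] $\Gamma,\varphi$ and $\Gamma,\lnot\varphi^*$ are premises for some $\Pi^1_{N+1}$-sentence $\varphi$ over $V_\pi$.
\item[$(Rep)$] $\Gamma$ is a premise.
\end{description}
\end{definition}

The lemmata below are proved by main induction on $\pi$. MIH and SIH denote the main and side induction hypotheses. Condition (H) is always verified in the same way. By (H) or Proposition \ref{prp:ae}.\ref{prp:ae1}, the assumptions of the lemma pass from $\pi$ to almost all $\rho<\pi$ when all data are restricted to $V_\rho$. MIH at these $\rho$ is then condition (H) for the conclusion at $\pi$. So in each case it remains only to exhibit a last inference.

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item {\rm(Weakening)} If $(\pi,n)\vdash^\alpha_r\Gamma$, $\Gamma\subset\Gamma'$ and $r\leq r'$, then $(\pi,n)\vdash^\alpha_{r'}\Gamma'$.
\item {\rm(Inversion)} If $(\pi,n)\vdash^\alpha_r\Gamma,C$ and $C\simeq\bigwedge(C_\iota)_{\iota\in J}$, then $(\pi,n)\vdash^\alpha_r\Gamma,C_\iota$ for each $\iota\in J$.
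\end{enumerate}
\end{lemma}
\bprf
By side induction on $\alpha$. Apply SIH to the premises and repeat the last inference. The one exception arises in Inversion, when $C$ is the main formula. Then $\Gamma,C,C_\iota$ has a height $\beta<\alpha$. SIH gives $\Gamma,C_\iota$ with height $\beta$, and we conclude by $(Rep)$.
\eprf

Weakening will be used tacitly.

\begin{lemma}\label{lem:red}{\rm(Reduction)}
Let $C\simeq\bigvee(C_\iota)_{\iota\in J}$ and $\rk(C)\leq r$. Then
\[
(\pi,n)\vdash^\alpha_r\Delta,\lnot C\ \ \&\ \ (\pi,n)\vdash^\beta_r\Gamma,C\ \Rightarrow\ (\pi,n)\vdash^{\alpha\cat\beta}_r\Delta,\Gamma.
\]
\end{lemma}
\bprf
By side induction on $\beta$. Consider the last inference for $\Gamma,C$. If $C$ is not its main formula, apply SIH to the premises and repeat the inference, using (\ref{eq:sum}).

Otherwise $\Gamma,C,C_\iota$ has a height $\beta'<\beta$ for some $\iota\in J$. SIH gives $\Delta,\Gamma,C_\iota$ with height $\alpha\cat\beta'$. Inversion gives $\Delta,\Gamma,\lnot C_\iota$ with height $\alpha$. Both heights are below $\alpha\cat\beta$ by (\ref{eq:sum}), and $\rk(C_\iota)<r$. So a $(cut)$ applies.
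\eprf

\begin{lemma}\label{lem:ce}{\rm(Cut-elimination)}
$(\pi,n)\vdash^\alpha_{r+1}\Gamma\ \Rightarrow\ (\pi,n+1)\vdash^{\la\alpha\ra}_r\Gamma$.
\end{lemma}
\bprf
By side induction on $\alpha$. If the last inference is not a $(cut)$, use SIH and (\ref{eq:exp}), and repeat it.

Suppose it is a $(cut)$ with premises $\Gamma,\lnot C$ and $\Gamma,C$ of heights $\beta_0,\beta_1<\alpha$. By symmetry we may assume that $C$ is a disjunction, and we have $\rk(C)\leq r$. SIH and Reduction give $(\pi,n+1)\vdash^{\la\beta_0,\beta_1\ra}_r\Gamma$. Now use (\ref{eq:exp}) and $(Rep)$.
\eprf

The embedding of ${\sf U}(\prec)$ takes place at level $1$. Let $\bar m$ be the sequence $\la\bot,\ldots,\bot\ra$ of length $m$, and call such heights \emph{finite}. Definition \ref{df:exp} gives, for all $m,k<\omega$,
\[
\bar m<\la Y\ra\cat\bar k,\qquad
\la Y\ra\cat\bar m<\la\top\ra,\qquad
X\prec Y\Rightarrow\la X\ra\cat\bar m<\la Y\ra.
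\]
Moreover a proper initial segment of a height is below that height.

\begin{lemma}\label{lem:truth}
If a $\Sigma^1_{N+1}$-sentence $C$ over $V_\pi$ is true at $\pi$, then $(\pi,1)\vdash^{\bar m}_0C$ for $m=\rk(C)$.
\end{lemma}
\bprf
Condition (H) comes from Proposition \ref{prp:ae}.\ref{prp:ae1} and MIH. Use side induction on $\rk(C)$. All components of a true conjunction, and some component of a true disjunction, are true $\Sigma^1_{N+1}$-sentences of smaller rank.
\eprf

Let $\Gamma$ be a finite set of formulae without constants, and $\alpha$ a height which may involve their free variables. Write $\vdash^\alpha_r\Gamma$ if $(\pi,1)\vdash^\alpha_r\Gamma$ holds \emph{for every $\pi$ and all values of the variables}. When a statement of this form is proved by induction on $\pi$, condition (H) is an instance of MIH.

\begin{lemma}\label{lem:logic}
If $\bigvee\Gamma$ is valid in two-sorted predicate logic without equality, then $\vdash^{\bar m}_0\Gamma$ for some $m$.
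\end{lemma}
\bprf
By induction on a cut-free derivation of $\Gamma$ in Tait's calculus \cite{Tait}. Assign values to the variables. An axiom then contains a true literal, and each rule becomes a $(\bigvee)$ or a $(\bigwedge)$. A variable which occurs only in the premise, and is not an eigenvariable, is given the value $\emptyset$.
\eprf

\begin{lemma}\label{lem:embed}{\rm(Embedding)}
If ${\sf U}(\prec)\vdash\varphi$ for a sentence $\varphi$, then there are $r$ and $\alpha$ such that $T$ proves $\vdash^\alpha_r\varphi$.
\end{lemma}
\bprf
We first derive each axiom without cuts, with a height $\bar m$ or $\la\top\ra\cat\bar m$.

\medskip\noindent{\bf Case 1}. The axiom is $\forall\vec v\,\sigma\in{\sf B}$, with $\sigma\in\Sigma^1_{N+1}$.

Every instance of $\sigma$ is true at every $\pi$. So Lemma \ref{lem:truth} gives $\vdash^{\bar m}_0\sigma$ for $m=\rk(\sigma)$. Apply one $(\bigwedge)$ for each variable in $\vec v$.

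\medskip\noindent{\bf Case 2}. The axiom is the closure of $\lnot\eta\lor\eta^*$, with $\eta\in\Pi^1_{N+1}$.

The sequents $\{\lnot\eta\lor\eta^*,\ \eta\}$ and $\{\lnot\eta\lor\eta^*,\ \lnot\eta^*\}$ have finite heights by Lemma \ref{lem:logic}. Apply $(Ref)$, and then $(\bigwedge)$'s.

\medskip\noindent{\bf Case 3}. The axiom is the instance of $\mathrm{TI}(\prec)$ for a formula $\eta$.

It is the closure of $E\lor\forall Y\eta(Y)$, where
\[
E\equiv\exists Y(\forall X\,D(X,Y)\land\lnot\eta(Y)),\qquad
D(X,Y)\equiv\forall W\lnot\psi(W,X,Y)\lor\eta(X).
\]
We claim that $\vdash_0^{\la Y\ra\cat\bar j}\Gamma_j$ for $j\leq6$, where
\[
\begin{array}{ll}
\Gamma_0=\{E,\ \lnot\psi(W,X,Y),\ \eta(X)\}, & \Gamma_4=\{E,\ \forall X\,D(X,Y)\},\\
\Gamma_1=\{E,\ \forall W\lnot\psi(W,X,Y),\ \eta(X)\}, & \Gamma_5=\{E,\ \forall X\,D(X,Y)\land\lnot\eta(Y),\ \eta(Y)\},\\
\Gamma_2=\{E,\ D(X,Y),\ \eta(X)\}, & \Gamma_6=\{E,\ \eta(Y)\}.\\
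\Gamma_3=\{E,\ D(X,Y)\}, &
\end{array}
\]
The seven statements are proved together by main induction on $\pi$ and side induction on $Y$ along $\prec$ at $\pi$. They are asserted for all values of the variables, so (H) holds by MIH.

Consider $\Gamma_0$. If $\psi(W,X,Y)$ is false at $\pi$, then its negation is a true $\Sigma^1_N$-sentence, and $\Gamma_0$ has a finite height by Lemma \ref{lem:truth}. If it is true, then $X\prec Y$, and SIH for $\Gamma_6$ gives $\{E,\eta(X)\}$ with height $\la X\ra\cat\bar6$. In both cases the height is below $\la Y\ra$, and $(Rep)$ applies.

Each $\Gamma_{j+1}$ follows from $\Gamma_j$ by a single inference. In order, these are $(\bigwedge)$, $(\bigvee)$, $(\bigvee)$, $(\bigwedge)$, $(\bigwedge)$, $(\bigvee)$. The other premise for $\Gamma_5$ contains $\lnot\eta(Y)$ and $\eta(Y)$, and so has a finite height by Lemma \ref{lem:logic}. This proves the claim.

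From $\Gamma_6$, a $(\bigwedge)$ gives $\vdash_0^{\la\top\ra}E,\forall Y\eta(Y)$. Two $(\bigvee)$'s and some $(\bigwedge)$'s give the axiom.

\medskip
Now choose axioms $A_1,\ldots,A_k$, including the equality axioms needed, such that $\lnot A_1\lor\cdots\lor\lnot A_k\lor\varphi$ is logically valid. Let $r$ exceed their ranks. All heights obtained above, and all finite heights, are below $\la\top,\top\ra\cat\bar j$ for every $j$. So Lemma \ref{lem:logic} and $k$ cuts give $\vdash^\alpha_r\varphi$ with $\alpha=\la\top,\top\ra\cat\bar k$.
\eprf

\subsection{Elimination of $\Pi^1_{N+1}$-indescribability}

\begin{lemma}\label{lem:sound}
Suppose $\Gamma\subset\Pi^1_{N+1}$, $(\pi,n)\vdash^\alpha_0\Gamma$ and $\pi\in Mh(\prec_n,\alpha)$. Then some member of $\Gamma$ is true at $\pi$.
\end{lemma}
\bprf
By main induction on $\pi$ and side induction on $\alpha$. The last inference is not a $(cut)$, so its premises consist of $\Pi^1_{N+1}$-sentences. By Lemma \ref{lem:Mh}.\ref{lem:Mh2}, $\pi\in Mh(\prec_n,\beta)$ for all $\beta<\alpha$. Hence by SIH every premise has a member which is true at $\pi$.

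\medskip\noindent{\bf Case 1}. The last inference is $(\bigwedge)$, $(\bigvee)$ or $(Rep)$. These inferences preserve truth at $\pi$.

\medskip\noindent{\bf Case 2}. The last inference is a $(Ref)$, with premises $\Gamma,\varphi$ of height $\beta<\alpha$ and $\Gamma,\lnot\varphi^*$.

Suppose all members of $\Gamma$ are false at $\pi$. By the second premise, no $\rho<\pi$ satisfies $\varphi$. The negations of the members of $\Gamma$ are $\Sigma^1_{N+1}$. So by Proposition \ref{prp:ae}.\ref{prp:ae1}, and by (H) for the first premise, almost all $\rho<\pi$ satisfy:
\[
\mbox{all members of $\Gamma|\rho$ are false at $\rho$,}\quad\mbox{and}\quad(\rho,n)\vdash^{\beta|\rho}_0(\Gamma,\varphi)|\rho.
\]
Since $\beta<\alpha$, (\ref{eq:Mh}) provides such a $\rho$ in $Mh(\prec_n,\beta|\rho)$. MIH now gives $\rho\models\varphi$, a contradiction.
\eprf

\section{Proofs of Theorems \ref{th:main}, \ref{th:limit} and \ref{th:exact}}\label{sect:proofs}

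Let $T_0$ be a finite part of \ZFC\ which contains Power Set and is large enough for rank and satisfaction to be absolute for its transitive models. All $T_n$ will include $T_0$. If $P\ni V_\kappa$ is such a model, then $\kappa$ is inaccessible in $P$, and `$\kappa\models\varphi$' in the sense of $P$ means $P_\kappa\models\varphi$. Well-foundedness in the sense of $P_\kappa$ means that $P_\kappa$ satisfies $\lnot\exists Z\forall i\in\omega\,((Z)_{i+1}\prec(Z)_i)$, where $(Z)_i=\{x:\la i,x\ra\in Z\}$.

\begin{lemma}\label{lem:correct}
\ZFC\ proves the following. Let $P$ witness $\theta_n(\kappa)$, and let $\eta$ be a $\Pi^1_{N+1}$-sentence with class parameters in $P$. If $P_\kappa\models\eta$, then $\kappa\models\eta\land\eta^*$.
\end{lemma}
\bprf
Consider the relation
\[
X\prec Y:\equiv\lnot\eta\lor(X=\emptyset\land Y\neq\emptyset).
\]
In $P_\kappa$ it has no descending chain of three terms, so it is well-founded there. Hence $\kappa\in Mh(\prec)$.

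If $\eta$ fails at some $\pi\leq\kappa$, then $\pi\models\emptyset\prec\emptyset$, and $\pi\notin Mh(\prec,\emptyset)$ by Lemma \ref{lem:Mh}.\ref{lem:Mh3}. Thus $\eta$ is true at every member of $Mh(\prec,\emptyset)$. One such member is $\kappa$. Since $\emptyset\prec V_\kappa$ and $\kappa\in Mh(\prec,V_\kappa)$, there is another below $\kappa$.
\eprf

\noindent{\bf Proof of Theorem \ref{th:main}}.
A transitive $P$ of size $\kappa$, its satisfaction relation and its copy of $V_\kappa$ can be coded by one subset of $V_\kappa$. Being such a code is first-order over $V_\kappa$, since $\kappa$ has uncountable cofinality. The relations with parameters in $P$ are then indexed by elements of $V_\kappa$. By Proposition \ref{prp:std}.\ref{prp:std2} and Lemma \ref{lem:Mh}.\ref{lem:Mh1}, the requirement on them is $\Pi^1_{N+1}$ in the code. So $\theta_n$ is $\Sigma^1_{N+2}$.

We show that $T\vdash\forall\kappa[\Ind(\kappa)\to\theta_n(\kappa)]$ for any finite $T_n\subset T$. Assume $\Ind(\kappa)$. By the reflection theorem pick a limit $\lambda>\kappa$ with $V_\lambda\models T_n$. Let $P$ be the Mostowski collapse of an elementary submodel of $V_\lambda$ which has size $\kappa$ and includes $V_\kappa\cup\{V_\kappa\}$. The collapse fixes all subsets of $V_\kappa$ in its domain. Hence $P_\kappa$ is an elementary substructure of $(V_\kappa,V_{\kappa+1},\in)$. A relation which is well-founded in $P_\kappa$ is therefore well-founded at $\kappa$, and Lemma \ref{lem:Mh}.\ref{lem:Mh4} shows that $P$ witnesses $\theta_n(\kappa)$.

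Next let $\varphi\equiv\exists X\eta(X)$ with $\eta\in\Pi^1_{N+1}$. We show that
\begin{equation}\label{eq:transfer}
T_n\vdash\forall\kappa[\kappa\models ind\to\kappa\models\varphi]\quad\Rightarrow\quad\ZFC\vdash\forall\kappa[\theta_n(\kappa)\to\kappa\models\varphi].
\end{equation}
Let $P$ witness $\theta_n(\kappa)$. If $P_\kappa\models u_{N+1}(A)$, then $\kappa\models u_{N+1}(A)^*$ by Lemma \ref{lem:correct}. The latter sentence has no class quantifiers, so it holds in $P_\kappa$. Thus $P_\kappa\models ind$. As $P$ is a model of $T_n$, there is an $X\in P$ with $P_\kappa\models\eta(X)$. A second use of Lemma \ref{lem:correct} gives $\kappa\models\eta(X)$. This proves (\ref{eq:transfer}).

\ref{th:main}.\ref{th:main1}. We choose the $T_n$ recursively. Given $T_n$, let $\varphi_n$ be the $\Pi^1_{N+1}$-sentence which expresses $\kappa\in M_N(\{\pi<\kappa:\theta_n(\pi)\})$. By the above and Proposition \ref{prp:ae}.\ref{prp:ae2}, $T\vdash\forall\kappa[\kappa\models ind\to\kappa\models\varphi_n]$. Let $T_{n+1}$ contain $T_n$, the $n$-th axiom of $T$, and the axioms used in this proof. Now apply (\ref{eq:transfer}).

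\ref{th:main}.\ref{th:main2}. We may assume $\varphi\equiv\exists X\eta(X)$. The given proof uses finitely many axioms, so (\ref{eq:transfer}) applies for large $n$.

\ref{th:main}.\ref{th:main3}. Suppose $T+\{\theta_n(\kappa):n<\omega\}$ proves $\kappa\models ind$. Since $\theta_{n+1}$ implies $\theta_n$, a single $\theta_n$ suffices. By \ref{th:main}.\ref{th:main1}, $T$ then proves $\theta_n(\kappa)\to\exists\pi<\kappa\,\theta_n(\pi)$. So $T$ refutes $\exists\kappa\,\theta_n(\kappa)$, and hence $\exists\kappa\,\Ind(\kappa)$.

For the second assertion, let $\sigma$ say that every true $\Pi^1_{N+1}$-sentence without parameters is true at some $\rho$. By Proposition \ref{prp:std}, $\sigma$ is $\Sigma^1_{N+1}$, and it follows from $ind$. For any $\Pi^1_{N+1}$-sentence $\eta$, the least $\kappa$ with $\kappa\models\eta$ does not satisfy $\sigma$. So if $T$ proves both $\Ind(\kappa)\to\kappa\models\eta$ and $\kappa\models\eta\to\kappa\models\sigma$, then it refutes $\exists\kappa\,\Ind(\kappa)$.
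\eprf

\noindent{\bf Proof of Theorem \ref{th:limit}}.
Let $\prec^E$ be a universal relation with parameter $E$, as in Proposition \ref{prp:std}.\ref{prp:std2}. By Proposition \ref{prp:std}.\ref{prp:std3} and Lemma \ref{lem:Mh}.\ref{lem:Mh1}, $\Phi(\kappa)$ is expressed by the $\Pi^1_{N+1}$-sentence
\[
\begin{array}{l}
\forall E\forall A\forall Y\bigl[u_N(A)\land\forall\rho\bigl((\rho\models u_N(A)\land\chi)\to{\prec^E}\mbox{ is well-founded at }\rho\bigr)\\
\hspace{7cm}\to mh_{\prec^E}(Y)\bigr].
\end{array}
\]
We denote this sentence by $\Phi$ as well.

\ref{th:limit}.\ref{th:limit1}. Assume $\Ind(\kappa)$, and let $\prec$ be locally well-founded below $\kappa$. Suppose it is ill-founded at $\kappa$. Ill-foundedness is $\Sigma^1_{N+1}$, so $\prec$ is ill-founded at almost all $\rho<\kappa$. Then almost all $\rho<\kappa$ fail to satisfy $\chi$, contrary to Proposition \ref{prp:ae}.\ref{prp:ae2}. Hence $\prec$ is well-founded at $\kappa$, and $\kappa\in Mh(\prec)$ by Lemma \ref{lem:Mh}.\ref{lem:Mh4}. Thus $\kappa\models\Phi$, and by indescribability some $\rho<\kappa$ satisfies $\Phi$.

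\ref{th:limit}.\ref{th:limit2}. Otherwise $T$ proves that there is no least $\kappa$ with $\Phi(\kappa)$, and so none at all. By \ref{th:limit}.\ref{th:limit1} it refutes $\exists\kappa\,\Ind(\kappa)$.

\ref{th:limit}.\ref{th:limit3}. If $\Ind(\kappa)$, then $V_\kappa$ is a model of $T+\exists\rho\,\Phi(\rho)$.
\eprf

\noindent{\bf Proof of Theorem \ref{th:exact}}.

\ref{th:exact}.\ref{th:exact1}. Let ${\sf U}(\prec)\vdash\varphi$, and argue in $T$. By Embedding \ref{lem:embed}, $(\kappa,1)\vdash^\alpha_r\varphi$ for every $\kappa$, where $r$ depends only on the given proof. Applying Cut-elimination \ref{lem:ce} $r$ times, we obtain $(\kappa,r+1)\vdash^{\beta}_0\varphi$ for some $\beta$. If $\kappa\in Mh(\prec_{r+1})$, then $\kappa\models\varphi$ by Lemma \ref{lem:sound}.

Conversely, let $T\vdash\forall\kappa[\kappa\in Mh(\prec_n)\to\kappa\models\varphi]$. The sentence $(\forall Y\,mh_{\prec_n}(Y))\to\varphi$ has a $\Pi^1_{N+2}$ prenex form, and this belongs to ${\sf B}$ by Lemma \ref{lem:Mh}.\ref{lem:Mh1}. Lemma \ref{lem:lower} yields ${\sf U}(\prec)\vdash\varphi$.

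\ref{th:exact}.\ref{th:exact2}. Form $\Phi$ with a trivially true $\chi$. By Lemma \ref{lem:gentzen}, $T$ proves that $\Phi(\kappa)$ implies $\kappa\in Mh(\prec_n)$. So by Theorem \ref{th:limit}.\ref{th:limit2}, $T$ derives neither $\kappa\models\Phi\to\Phi^*$ nor $\kappa\models\Phi^*$ from $\kappa\in Mh(\prec_n)$. But the $\Sigma^1_{N+1}$-sentence $\Phi\to\Phi^*$ is an axiom of ${\sf U}(\prec)$. Finally, the $\Sigma^1_{N+2}$-sentence $ind\to\Phi^*$ is true at every $\pi$, provably in $T$, by Theorem \ref{th:limit}.\ref{th:limit1}. Together with ${\sf U}(\prec)$ it proves the first-order sentence $\Phi^*$.
\eprf

\end{document}
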